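\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\title{Three-dimensional Lotka--Volterra competition with seasonal succession: an elementary proof of the uniqueness criterion and of global convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the three-species Lotka--Volterra competition model with seasonal succession and identical growth and death rates, Niu, Wang and Xie determined when the Poincar\'e map has no, one, or several positive fixed points. We prove their criterion by a scaling identity and a time average, in an argument that extends to any number of species. We also give self-contained proofs of their two accompanying theorems: every orbit converges in 31 of the 33 equivalence classes, and classes 26 and 27 can carry a continuum of invariant closed curves. The main observation there is that a solution of the autonomous system converges whenever it eventually stays on one side of a plane through the origin and the coexistence equilibrium. No use is made of the carrying simplex, the Poincar\'e--Bendixson theorem, index theory, or any earlier classification of phase portraits.
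\end{abstract}

\section{Statement of results}

\subsection{Introduction}
Consider three competitors in an environment that alternates between a bad and a good season:
\begin{equation}\label{season}
\begin{cases}
\dot x_i=-\mu x_i, & t\in[k\omega,\;k\omega+(1-\varphi)\omega),\\
\dot x_i=x_i\big(b-(Ax)_i\big), & t\in[k\omega+(1-\varphi)\omega,\;(k+1)\omega),
\end{cases}
\qquad k=0,1,2,\dots
\end{equation}
Here $\omega,\mu,b>0$, $0<\varphi\le1$, and $A=(a_{ij})$ is a nonsingular $3\times3$ matrix with positive entries. The mean growth rate $r=b\varphi-\mu(1-\varphi)$ is assumed positive. If $\Phi_t$ denotes the flow of
\begin{equation}\label{LV}
\dot x_i=x_i\big(b-(Ax)_i\big),\qquad x\in\R^3_+,
\end{equation}
then the Poincar\'e map of \eqref{season} is $\PP(x)=\Phi_{\varphi\omega}\big(e^{-\mu(1-\varphi)\omega}x\big)$.

Hsu and Zhao \cite{HZ} described the dynamics of the two-species seasonal model. For three species, Niu, Wang and Xie \cite{NWX1} sorted the Poincar\'e maps into 33 classes, in parallel with M.~L.~Zeeman's classification of autonomous systems \cite{MLZ}. In \cite{NWX2} they proved the three theorems stated below.

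Their proof of the first theorem conjugates $\PP$ to a time map of $\Phi$, using the periodic solution of a seasonal logistic equation and the decomposition formula of Chen, Jiang and Niu \cite{CJN}. It then applies the Poincar\'e--Bendixson theorem on Hirsch's carrying simplex \cite{Hirsch}. The other two theorems rest further on the index theory of \cite{NWX1} and on the classification of the phase portraits of \eqref{LV} in \cite{CJN}. The purpose of this paper is to prove all three without these tools.

\subsection{Precise statement of results}
Periodic orbits of $\Phi$ are understood to be nonconstant. For such an orbit $\Gamma$, with minimal period $T_\Gamma$, put
\[
\eta(\Gamma)=\frac{r\omega}{b\,T_\Gamma}.
\]
The main theorem is the following.

\begin{theorem}[Number of positive fixed points {\cite[Theorem 1.1]{NWX2}}]\label{T1}
\leavevmode
\begin{itemize}
\item[\rm(a)] $\PP$ has a positive fixed point if and only if $\Phi$ has a positive equilibrium.
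\item[\rm(b)] $\PP$ has exactly one positive fixed point if and only if $\Phi$ has a positive equilibrium and $\eta(\Gamma)\notin\Z$ for all positive periodic orbits $\Gamma$ of $\Phi$, if there are any.
\item[\rm(c)] $\PP$ has more than one positive fixed point if and only if $\eta(\Gamma)\in\Z$ for some periodic orbit $\Gamma$ of $\Phi$.
\end{itemize}
\end{theorem}

The whole proof is in Section~\ref{S31}. The conjugacy it uses is that of \cite{NWX2}, but here it is read off from the homogeneity of the quadratic terms. Volterra's averaging principle \cite[Chapter 5]{HS}, which also appears in \cite{NWX1}, then takes the place of the topological argument.

\begin{theorem}[Convergent classes {\cite[Theorem 1.2]{NWX2}}]\label{T2}
The map $\PP$ has no positive fixed point in classes $1$--$18$, and exactly one in classes $19$--$25$ and $28$--$33$. In all these classes, each orbit of $\PP$ tends to a fixed point.
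\end{theorem}

\begin{theorem}[Exceptional classes {\cite[Theorem 1.3]{NWX2}}]\label{T3}
Each of the classes $26$ and $27$ contains maps $\PP$ with a continuum of invariant closed curves in the interior of $\R^3_+$. On each of these curves exactly one of the following holds: all points are fixed; all points are periodic with minimal period greater than one; all orbits are dense.
\end{theorem}

These two theorems are proved in Section~\ref{S32} by means of a half-space criterion for convergence, Lemma~\ref{half}. We have not seen this criterion elsewhere, but several of the surrounding ideas are old. Its proof adapts the familiar argument for eventual monotonicity in planar competitive systems (see \cite{HS}). The plane in Proposition~\ref{real}, which is crossed in one direction only, is a version of the contact argument for planar quadratic systems \cite{Coppel}. The parameters $\theta,d_i$ and the function $F$ below go back to E.~C.~Zeeman's work on three-strategy games \cite{ECZ}, which was continued by Hofbauer \cite{Hofbauer} and Bomze \cite{Bomze}. A first integral of the same type is used in \cite{CJN}.

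\section{Preliminaries}
Write $\one=(1,1,1)$, and let $e_1,e_2,e_3$ be the standard basis. A vector is \emph{positive} if all its coordinates are. Set $p=bA^{-1}\one$, whether or not this vector is positive. It is the only candidate for a positive equilibrium. Define
\[
B_{ij}=a_{jj}-a_{ij},\qquad
N_k=B_{ij}B_{ki}+B_{ji}B_{kj}-B_{ij}B_{ji}\quad(\{i,j,k\}=\{1,2,3\}).
\]
Each of the 33 classes is defined, up to relabelling of the species, by prescribing strict signs for the six $B_{ij}$ with $i\ne j$ and for some of the $N_k$. The list is reproduced in Appendix~\ref{app}. Class 27 consists of the two cyclic patterns: $B_{i+1,i}>0>B_{i-1,i}$ for all $i$, or the reverse inequalities for all $i$. Indices are taken modulo 3.

\begin{lemma}\label{list}
The vector $p$ is positive in classes $19$--$33$ and is not positive in classes $1$--$18$.
\end{lemma}

This is a known fact about the linear system $Ap=b\one$ (cf.\ \cite{MLZ}), and it is checked from the signs in the appendix.

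For a nonzero solution $x(t)$ of \eqref{LV}, let $S=x_1+x_2+x_3$ and $z=x/S$. The point $z$ lies in the triangle $\Delta$ with vertices $e_1,e_2,e_3$. In the time $s=\int_0^tS\,dt$,
\begin{equation}\label{rep}
\frac{dz_i}{ds}=z_i\big(z\cdot Az-(Az)_i\big),\qquad
\frac{dS}{ds}=b-(z\cdot Az)S.
\end{equation}
Since $z\cdot Az$ stays between two positive constants, so does $S$, and $s\to\infty$ with $t$. The first equation is a replicator equation \cite[Chapter 7]{HS} and defines a flow on $\Delta$. An interior equilibrium of this flow must be a multiple of $p$. The eigenvalues at the vertex $e_j$ are the two numbers $B_{ij}$, $i\neq j$.

\begin{lemma}\label{lift}
If $z$ converges, then $x$ converges to an equilibrium. Every periodic orbit of the flow on $\Delta$ is the projection of a periodic orbit of $\Phi$.
\end{lemma}

\begin{proof}
Put $m=z\cdot Az>0$. The equation for $S$ is linear. If $m\to m_*>0$, then $S\to b/m_*$. If $z$ is periodic, then $S(s)=b\int_{-\infty}^s\exp\big(-\int_\sigma^s m\big)\,d\sigma$ is a positive solution with the same period.
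\end{proof}

Call a function of $t$ \emph{eventually signed} if it is nonnegative for all large $t$ or nonpositive for all large $t$.

\begin{lemma}\label{sign}
Let $\dot f=gf+h$ on $[0,\infty)$, with $g$ and $h$ continuous. If $h$ is eventually signed, then so is $f$.
\end{lemma}

\begin{proof}
The function $f(t)\exp\big(-\int_0^tg\big)$ is eventually monotone.
\end{proof}

\section{The global dynamics}

\subsection{Uniqueness and nonuniqueness of positive fixed points}\label{S31}
None of the preceding lemmas is needed in this subsection. Set
\[
\tau=\frac{r\omega}{b},\qquad \rho=\frac{1-e^{-b\tau}}{1-e^{-b\varphi\omega}}>0.
\]

\begin{proposition}\label{conj}
$\PP(\rho x)=\rho\,\Phi_\tau(x)$ for all $x\in\R^3_+$.
\end{proposition}

\begin{proof}
Let $\psi_s$ be the semiflow of $\dot x_i=-x_i(Ax)_i$ on $\R^3_+$. Its solutions are nonnegative and nonincreasing, so they exist for all $s\ge0$. Differentiation shows that
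\[
\Phi_t(x)=e^{bt}\psi_{(e^{bt}-1)/b}(x),\qquad
\lambda\psi_{\lambda s}(x)=\psi_s(\lambda x)\quad(\lambda>0).
\]
Taking $\lambda=e^{bt}-1$ and $s=1/b$, we see that every time map is a rescaling of the single map $K=\psi_{1/b}$:
\[
\Phi_t(x)=\frac{K\big((e^{bt}-1)x\big)}{1-e^{-bt}},\qquad t>0.
\]
Now $\PP(\rho x)=\Phi_{\varphi\omega}(e^{b\tau-b\varphi\omega}\rho x)$ and $(e^{b\varphi\omega}-1)\,e^{b\tau-b\varphi\omega}\rho=e^{b\tau}-1$. Hence
\[
\PP(\rho x)=\frac{K\big((e^{b\tau}-1)x\big)}{1-e^{-b\varphi\omega}}=\rho\,\Phi_\tau(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Proposition~\ref{conj}, $\rho x$ is fixed by $\PP$ exactly when $\Phi_\tau(x)=x$. This means that $x$ is an equilibrium or lies on a periodic orbit $\Gamma$ with $\eta(\Gamma)=\tau/T_\Gamma\in\Z$.

Suppose such a point $x$ is positive, and let $\bar x=\tau^{-1}\int_0^\tau\Phi_t(x)\,dt$. Integrating $\frac{d}{dt}\log x_i=b-(Ax)_i$ over $[0,\tau]$ gives $A\bar x=b\one$. So $\bar x$ is a positive equilibrium, and (a) follows. There is at most one positive equilibrium, whereas a periodic orbit has infinitely many points. This gives (b), and also (c) once we know that every periodic orbit is positive.

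A coordinate axis contains no closed curve. If, say, $x_3=0<x_1,x_2$, then $w=x_1/x_2$ satisfies
\begin{equation}\label{face}
\dot w=x_2\,w\,(B_{12}-B_{21}w).
\end{equation}
Up to a change of time this is a scalar autonomous equation, so $w$ is monotone. On a periodic orbit $w$ would be constant, and the orbit would lie in a ray, which is impossible.
\end{proof}

Only the last paragraph uses the dimension. Thus Theorem~\ref{T1} holds for any number of species, provided that $\Gamma$ is required to be positive in (c).

\subsection{Global dynamics}\label{S32}
By Proposition~\ref{conj} it is enough to study solutions of \eqref{LV}. Those on the boundary of $\R^3_+$ converge, by \eqref{face} and Lemma~\ref{lift}. For positive solutions we have the following criterion.

\begin{lemma}[Half-space criterion]\label{half}
Let $x(t)$ be a positive solution, and let $\ell\ne0$ be a linear form with $\ell(p)=0$. If $\ell(x(t))$ is eventually signed, then $x(t)$ converges to an equilibrium.
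\end{lemma}

\begin{proof}
The linear forms $\ell_{ij}(x)=(Ax)_j-(Ax)_i$ vanish at $p$, and $\frac{d}{dt}\log(x_i/x_j)=\ell_{ij}(x)$. We claim that each $\ell_{ij}(x(t))$ is eventually signed. This is clear if $\ell_{ij}$ is a multiple of $\ell$. Otherwise $\ell_{ij}$ and $\ell$ span the two-dimensional space of forms vanishing at $p$. Then $\ell_{kj}=\alpha\ell_{ij}+\beta\ell$ for some constants $\alpha,\beta$, where $k$ is the third index. Write \eqref{LV} as
\[
\dot x=\big(b-(Ax)_j\big)x+\ell_{ij}(x)\,x_ie_i+\ell_{kj}(x)\,x_ke_k
\]
and apply $\ell_{ij}$. With a continuous function $g$, this gives
\[
\frac{d}{dt}\ell_{ij}(x)=g(t)\,\ell_{ij}(x)+\beta\,\ell_{ij}(e_k)\,x_k\,\ell(x).
\]
The last term is eventually signed, so Lemma~\ref{sign} proves the claim.

Each ratio $x_i/x_j$ is therefore eventually monotone and has a limit in $[0,\infty]$. Hence $z_j=\big(\sum_ix_i/x_j\big)^{-1}$ converges, and Lemma~\ref{lift} applies.
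\end{proof}

When $p$ is positive we normalize it to $\one$ by passing to the variables $x_j/p_j$. This multiplies $a_{ij}$ and $B_{ij}$ by $p_j$, and $N_k$ by $p_ip_j$, so the class is unchanged. Now $A\one=b\one$, and the rows of $B=(B_{ij})$ have a common sum $2\theta$. We may therefore write
\[
B_{i,i\pm1}=\theta\pm d_i,\qquad W=d_1d_2+d_2d_3+d_3d_1.
\]
Put $\delta_i=x_{i+1}-x_{i-1}$, and define the matrix $C$ by $(Cx)_i=d_i\delta_i$. Since $Ax+Bx$ is a multiple of $\one$ and $(Bx)_i=\theta S-\theta x_i+d_i\delta_i$, we have
\begin{equation}\label{normal}
Ax\equiv\theta x-Cx\pmod{\R\one}.
\end{equation}

\begin{proposition}\label{real}
If $p$ is not positive, or if $p$ is positive and $W\le0$, then every solution converges.
\end{proposition}

\begin{proof}
In each case we find a form $\ell$ for Lemma~\ref{half}. As $Ap=b\one$, some $p_j$ is positive. If some $p_i\le0$, take $\ell(x)=p_jx_i-p_ix_j$, which is nonnegative on $\R^3_+$.

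Now let $p=\one$ and $W\le0$. We have $C\one=0$, and the characteristic polynomial of $C$ is $\lambda(\lambda^2+W)$. So $C$ has a real eigenvector in $\R^3/\R\one$, represented by some $v$. By \eqref{normal}, the plane $E=\operatorname{span}(\one,v)$ is invariant under $A$. Let $\ell$ be a linear form with kernel $E$.

Denote the coordinatewise product by $\circ$, so that $\dot x=bx-x\circ Ax$. For $x=\alpha\one+\beta v\in E$,
\[
x\circ Ax=\alpha Ax+\alpha\beta b\,v+\beta^2\,v\circ Av,
\]
and the first two terms lie in $E$. Extend the coordinate $\beta$ to a linear form on $\R^3$, and put $c=\ell(v\circ Av)$. The quadratic form $\ell(x\circ Ax)-c\,\beta(x)^2$ vanishes on $E$, so it is divisible by $\ell$. Along any solution we thus have
\[
\frac{d}{dt}\ell(x)=g(t)\,\ell(x)-c\,\beta(x)^2
\]
with $g$ continuous. By Lemma~\ref{sign}, $\ell(x(t))$ is eventually signed.
\end{proof}

In the next three statements we assume that $p=\one$, that $W>0$, and that $B_{ij}\ne0$ for $i\ne j$. The last condition holds in all 33 classes. As $\delta_1+\delta_2+\delta_3=0$, the form
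\[
Q(x)=\sum_id_i\delta_i^2=(d_1+d_3)\delta_1^2+2d_3\delta_1\delta_2+(d_2+d_3)\delta_2^2
\]
has determinant $W>0$ in the variables $\delta_1,\delta_2$. So $Q$ has one strict sign off the line $\R\one$. For positive $x$ put $y_i=\log(x_{i+1}/x_{i-1})$. By \eqref{normal},
\begin{equation}\label{ydot}
\dot y_i=-\theta\delta_i+d_{i+1}\delta_{i+1}-d_{i-1}\delta_{i-1}.
\end{equation}
Finally, define
\[
\kappa_i=\frac{d_{i-1}d_{i+1}}{W},\qquad
\Pi(x)=x_1^{\kappa_1}x_2^{\kappa_2}x_3^{\kappa_3},\qquad
F(x)=\frac{\kappa\cdot x}{\Pi(x)},
\]
and note that $\kappa_1+\kappa_2+\kappa_3=1$.

\begin{lemma}\label{lyap}
There is a smooth function $G$ of positive $x$, homogeneous of degree zero, such that $\dot G=-\theta Q/\Pi$. If $d_1d_2d_3\ne0$, it is a nonzero multiple of $F$.
\end{lemma}

\begin{proof}
By \eqref{ydot}, $\sum_id_i\delta_i\dot y_i=-\theta Q$, because the mixed terms cancel. So it suffices to arrange that $\Pi\,\mathrm{d}G=\sum_id_i\delta_i\,\mathrm{d}y_i$. We compute
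\begin{equation}\label{dF}
\Pi\,\mathrm{d}F=\sum_{i,j}\kappa_i\kappa_j(x_i-x_j)\,\mathrm{d}\log x_i
=\frac{d_1d_2d_3}{W^2}\sum_id_i\delta_i\,\mathrm{d}y_i.
\end{equation}
This settles the case $d_1d_2d_3\neq0$. If, say, $d_3=0$, then $\Pi=x_3$, and we take Volterra's function $G=d_1(e^{y_1}-y_1)+d_2(e^{-y_2}+y_2)$.
\end{proof}

\begin{proposition}\label{focus}
If $\theta\ne0$ and some solution does not converge, then the system is in class $27$.
\end{proposition}

\begin{proof}
The solution is positive. The limit set $\Lambda\subset\Delta$ of its projection $z$ is connected, and by Lemma~\ref{lift} it is not a single point. Since $G(z)$ is monotone, $G$ is constant on the orbit of any interior point of $\Delta$ that belongs to $\Lambda$. At such a point $Q=0$, so it is the centre of $\Delta$. Connectedness now gives $\Lambda\subset\partial\Delta$.

Fix $i$. By Lemma~\ref{half}, $\delta_i$ takes both strict signs at arbitrarily late times, and hence so does $y_i$. Thus $y_i$ has arbitrarily late zeros with $\dot y_i\ge0$ and arbitrarily late zeros with $\dot y_i\le0$. At a zero, \eqref{ydot} reads
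\[
\dot y_i=(d_{i-1}+d_{i+1})(x_{i+1}-x_i),\qquad\text{where } d_{i-1}+d_{i+1}=Q(e_i)\ne0.
\]
So $z_{i-1}=z_{i+1}\le z_i$ at arbitrarily late times. The only point of $\partial\Delta$ with this property is $e_i$, and therefore $e_i\in\Lambda$.

The limit set of a nonconvergent orbit contains no sink and no source. Hence the eigenvalues $B_{i-1,i}$ and $B_{i+1,i}$ at $e_i$ have opposite signs. Their difference is $Q(e_i)$, whose sign does not depend on $i$. This is class 27.
\end{proof}

\begin{proposition}\label{centre}
If $\theta=0$, then the system is in class $27$ when the $d_i$ have a common sign, and in class $26$ otherwise. In both cases $\Phi$ has a continuum of positive periodic orbits.
\end{proposition}

\begin{proof}
Here $B_{i,i\pm1}=\pm d_i\neq0$ and $N_1=N_2=N_3=W>0$. A cyclic relabelling permutes the $d_i$, and a transposition also reverses their signs. So we may assume that $(d_1,d_2,d_3)$ has signs $(-,-,-)$ or $(-,-,+)$. These give the defining signs of classes 27 and 26, respectively.

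By Lemma~\ref{lyap}, $F$ is a first integral. In the first case all $\kappa_i>0$, and in the second $\kappa_1,\kappa_2<0<\kappa_3$. Consider, respectively,
\begin{align*}
1/F&=x_1^{\kappa_1}x_2^{\kappa_2}x_3^{\kappa_3}&&\text{on the triangle }\{x\text{ positive}:\kappa\cdot x=1\},\\
F&=(\kappa\cdot x)\,x_1^{-\kappa_1}x_2^{-\kappa_2}&&\text{on the triangle }\{x\text{ positive}:x_3=1,\ \kappa\cdot x>0\}.
\end{align*}
Each function is a product of positive powers of the three affine functions that define its triangle. It is therefore strictly log-concave and vanishes on the boundary. By \eqref{dF} its maximum is at $\one$, and its other level sets are smooth closed curves around $\one$. Their radial projections to $\Delta$ are invariant and contain no equilibrium, so they are periodic orbits. Now apply Lemma~\ref{lift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
By Propositions \ref{real}, \ref{focus} and \ref{centre}, in every class other than 26 and 27 all solutions of \eqref{LV} converge to equilibria. By Proposition~\ref{conj}, all orbits of $\PP$ then converge to fixed points. Since $\Phi$ has no periodic orbit, Theorem~\ref{T1} and Lemma~\ref{list} give the number of positive fixed points.
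\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The nonsingular matrices
\[
A=\frac b{12}\begin{pmatrix}4&7&1\\1&4&7\\3&5&4\end{pmatrix}
\qquad\text{and}\qquad
A=\frac b{12}\begin{pmatrix}4&5&3\\3&4&5\\5&3&4\end{pmatrix}
\]
have $p=\one$ and $\theta=0$, with $(d_1,d_2,d_3)$ equal to $\frac b{12}(-3,-3,1)$ and $\frac b{12}(-1,-1,-1)$. In both cases $W>0$. By Proposition~\ref{centre} they lie in classes 26 and 27, and $\Phi$ has a continuum of positive periodic orbits $\Gamma$.

For $x\in\Gamma$, parametrize $\rho\Gamma$ by $\sigma\mapsto\rho\,\Phi_{\sigma T_\Gamma}(x)$, $\sigma\in\R/\Z$. By Proposition~\ref{conj}, this curve is invariant and $\PP$ acts on it as the rotation $\sigma\mapsto\sigma+\eta(\Gamma)$. The three alternatives correspond to $\eta(\Gamma)$ being an integer, a nonintegral rational number, or irrational. Since $\Gamma$ does not depend on $\omega$, each of them occurs for a suitable $\omega$.
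\end{proof}

\section{Discussion}
The uniqueness criterion comes from two facts that hold in every dimension. The map $\PP$ and the time maps of $\Phi$ are rescalings of one map, and the average of a positive periodic solution of \eqref{LV} is an equilibrium.

For convergence, dimension three enters through Lemma~\ref{half}: a nonconvergent solution must keep crossing every plane through $0$ and $p$. This is impossible if $p$ is not positive or if $W\le0$. If $W>0$, it requires a centre or the boundary cycle of class 27. The dynamical argument therefore never treats the classes one by one. Their list is needed only to attach the customary numbers to the outcomes. The paper \cite{NWX2} also records the local types of the fixed points and the separatrices in each class. These refinements are not part of Theorems \ref{T1}--\ref{T3} and are not rederived here.

Both arguments depend on the equality of the rates. With distinct growth rates, even the autonomous system can have limit cycles \cite{MLZ}, and the present method does not address the uniqueness question raised in \cite{NWX2} for that case.

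\appendix
\section{The 33 classes}\label{app}
The classes are defined in \cite[Appendix A]{NWX2} by the signs of $\gamma_{ji}=rB_{ij}$ and, whenever $B_{ij}B_{ji}>0$, by the sign of
\[
r-a_{ki}\beta_{ij}-a_{kj}\beta_{ji}=\frac{rN_k}{a_{ii}B_{ij}+a_{ij}B_{ji}},
\qquad\text{where }\beta_{ij}=\frac{rB_{ij}}{a_{ii}a_{jj}-a_{ij}a_{ji}}.
\]
This is the sign of $B_{ij}N_k$. The table restates the definitions in these terms. Each class number is followed by the signs of $N=(N_1,N_2,N_3)$, with a dot where no sign is prescribed.

\[
\begin{array}{ccc|l|l}
B_{12},B_{13}&B_{21},B_{23}&B_{31},B_{32}&\text{Classes 1--18}&\text{Classes 19--33}\\ \hline
+,+&-,-&-,+&1\ (\cdot,\cdot,\cdot)&\\
+,+&-,-&-,-&3\ (-,\cdot,\cdot)&\\
+,+&+,-&-,-&4\ (-,\cdot,-)&\\
-,-&+,+&+,+&6\ (-,\cdot,\cdot)&\\
-,+&-,-&-,+&2\ (\cdot,\cdot,-)&28\ (\cdot,\cdot,+)\\
+,-&+,+&+,-&5\ (\cdot,\cdot,-)&29\ (\cdot,\cdot,+)\\
+,-&+,-&+,+&7\ (\cdot,\cdot,+)&23\ (\cdot,\cdot,-)\\
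-,+&-,+&-,-&13\ (\cdot,\cdot,+)&\\
-,-&+,-&+,-&&19\ (-,\cdot,\cdot)\\
+,-&+,-&+,-&8\ (-,\cdot,+)&\\
-,+&-,+&-,+&14\ (-,\cdot,+)&\\
+,-&+,+&+,+&9\ (-,\cdot,+),\ 10\ (+,\cdot,-)&24\ (-,\cdot,-),\ 31\ (+,\cdot,+)\\
-,+&-,-&-,-&15\ (-,\cdot,+),\ 16\ (+,\cdot,-)&20\ (-,\cdot,-),\ 30\ (+,\cdot,+)\\
+,+&+,-&+,-&11\ (-,+,-)&25\ (-,-,-)\\
-,-&-,+&-,+&17\ (-,+,-)&21\ (-,-,-)\\
+,+&+,+&+,+&12\ (+,+,-)&33\ (+,+,+)\\
-,-&-,-&-,-&18\ (+,+,-)&32\ (+,+,+)\\
-,+&+,-&+,-&&22\ (-,-,\cdot),\ 26\ (+,+,\cdot)\\
-,+&+,-&-,+&&27\ (\cdot,\cdot,\cdot)
\end{array}
\]

\begin{proof}[Proof of Lemma~\ref{list}]
Cramer's rule gives $p=bN/\det A$, and some $p_j$ is positive. So $p$ is positive exactly when the $N_k$ have a common strict sign. Direct expansion gives
\begin{equation}\label{BN}
BN=(\det B)\one,\qquad \det B=B_{12}B_{23}B_{31}+B_{13}B_{21}B_{32}.
\end{equation}
\begin{enumerate}
\item In classes 8--12, 14--18, 21, 25, 32 and 33, the listed signs of $N$ decide the question.
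\item In classes 1, 3, 4 and 6, the off-diagonal entries of $B$ are positive in one row and negative in another. By \eqref{BN}, the $N_k$ have no common strict sign.
\item In class 27, all three terms of each $N_k$ are positive. In classes 2, 5, 28 and 29 this is true of $N_1$, which settles classes 2 and 5.
\item The first two rows of \eqref{BN} give $B_{12}N_2=B_{21}N_1+(B_{23}-B_{13})N_3$. In classes 20, 24 and 28--31, this makes $N_2$ a positive combination of $N_1$ and $N_3$, which have the same sign. In classes 22 and 26, it makes $N_3$ a positive combination of $N_1$ and $N_2$, which again have the same sign.
\item In classes 7 and 23, $\det B<0$. If $N_3>0$, the third row of \eqref{BN} shows that $N_1$ or $N_2$ is negative. If $N_3<0$, the first two rows show that both are negative. Replacing $B$ by $-B$ leaves $N$ unchanged. It turns the signs of class 13 into those of class 7 and, after indices 1 and 3 are exchanged, the signs of class 19 into those of class 23.\qedhere
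\end{enumerate}
\end{proof}

\end{document}
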